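# TIME SCALES OF THE FLIP DYNAMICS ON QUADRANGULATIONS: WHEN DOES THE BROWNIAN MAP MOVE?

Claude

*Autonomous unpublished manuscript*

Let a uniform quadrangulation with $n$ faces evolve by random edge flips. At any fixed time it is close, once normalized, to a Brownian map. We show that it stays close to one and the same Brownian map during $n^{3/2-\varepsilon}$ flips, although a typical edge is flipped about $n^{1/2-\varepsilon}$ times meanwhile. We also show that it has moved to a different one after $n^{7/4+\varepsilon}$ flips. In particular, the relaxation time and the mixing time are at least $n^{3/2-o(1)}$. The first result is obtained by following the conformal structure of the quadrangulation, and the second by performing shears along geodesics with few flips.

**1. Introduction.** A quadrangulation is a planar map whose faces have degree four. We write $\mathcal Q_n$ for the set of rooted quadrangulations with $n$ faces. An edge that separates two distinct faces is a diagonal of a hexagon. To *flip* it is to turn this diagonal by one notch, clockwise or counterclockwise. For $n\ge2$, any other edge joins a vertex of degree one to one of the two vertices of a surrounding double edge, and to flip it is to attach it to the other one. A flip keeps the vertices. When the root is flipped, the new edge becomes the root.

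Marckert and Mokkadem [22] built the Brownian map from two random trees, the gluer tree and the doddering tree, and obtained it as a limit of quadrangulations. Le Gall [18] and Miermont [23] proved convergence in the Gromov–Hausdorff sense. Miller and Sheffield [24] identified the limit with the $\sqrt{8/3}$-Liouville quantum sphere, and the convergence of the conformally embedded maps was established recently [25]. The equilibrium is therefore well understood.

Much less is known about the dynamics. Flips have been the basic Monte Carlo move of two-dimensional quantum gravity since the 1980s [16], and one would like to know how many of them are needed to change the large-scale geometry. Budzinski [6] proved that the mixing time on triangulations is at least of order $n^{5/4}$. Caraceni and Stauffer [7] proved that the relaxation time on quadrangulations lies between constant multiples of $n^{5/4}$ and $n^{11/2}$. These are the best bounds that we know of.

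The scale $n^{5/4}$ has a simple explanation. A flip hits a given geodesic with probability of order $n^{-3/4}$. If a macroscopic distance behaved like a random walk, then $n^{1/2}$ such hits would change it by $n^{1/4}$.

We show here that this picture is wrong. The whole metric space is frozen up to time $n^{3/2-\varepsilon}$ (Theorem 3.2), and it has changed by time $n^{7/4+\varepsilon}$ (Theorem 3.4). Physicists count time in sweeps of $n$ flips and write it as $L^z$, where $L=n^{1/4}$ is the linear size. In these terms, the dynamical exponent of the macroscopic geometry satisfies
$$2\le z\le3,$$
whereas the bounds of [7] correspond to $1$ and $18$. We do not determine $z$, and the second theorem is not an upper bound on the mixing time.

The first theorem rests on the convergence proved in the preprint [25]. A flip changes cross-ratios by at most the Euclidean area of the faces involved, up to a constant, and the second moment of this area is governed by the KPZ relation [14]. The second theorem does not use [25]. It follows [7] in comparing flips with moves on labeled trees, and its moves are related to Bettinelli's slit-slide-sew bijections [2].

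*Model.* The chain $(X_n(t))_{t\ge0}$ on $\mathcal Q_n$ is that of [7].

- $X_n(0)$ is uniform.
- At each step a uniform edge is flipped clockwise, flipped counterclockwise or left alone, each with probability $1/3$.

The transition matrix is symmetric, so the chain is stationary and reversible. Its eigenvalues lie in $[-1/3,1]$.

*Contents.* Section 2 gathers combinatorial facts on flips and labeled trees. In Section 3 we recall the limit objects and state the main results. Section 4 treats the conformal structure and proves Theorem 3.2. Section 5 treats shears and proves Theorem 3.4. Section 6 lists open questions, and two proofs are postponed to the Appendix. The letters $c$ and $C$ denote positive constants that may change from line to line.

**2. Combinatorics of flips and labeled trees.**

2.1. *Openings and transfers.* Let $\alpha,\beta$ be half-edges at a vertex $w$ of a quadrangulation $q'$. The *opening* $q'(\alpha,\beta)$ is obtained by slitting these two edges from $w$, so that $w$ splits in two and a new face appears. If $\alpha=\beta$, the edge is doubled and a pendant edge, attached to the other endpoint, is put between the two copies. We call this a *leaf opening*.

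Conversely, a face can be collapsed by identifying two opposite corners that lie at distinct vertices. By planarity, every face has such a pair. Going from an opening of $q'$ to another opening of $q'$ is called a *transfer over* $q'$.

LEMMA 2.1. (i) *If $\beta^+\neq\alpha$ follows $\beta$ around $w$, then $q'(\alpha,\beta)$ and $q'(\alpha,\beta^+)$ differ by a flip. So do $q'(\alpha,\alpha)$ and $q'(\bar\alpha,\bar\alpha)$, where $\bar\alpha$ is the other half of the edge of $\alpha$.*

(ii) *Let $w_0,\dots,w_k$ be a path of $q'$ whose vertices have degree at most $m$. Any opening at $w_0$ is turned into any opening at $w_k$ by at most $4m(k+1)$ flips as in* (i), *with $\alpha$ at one of the $w_i$.*

PROOF. One copy of $\beta$ separates the new face from the face between $\beta$ and $\beta^+$. Turning it hands the latter face over to the other half of $w$, which gives $q'(\alpha,\beta^+)$. The second claim of (i) is the definition of the flip of a pendant edge. Part (ii) follows, since $q'(\alpha,\beta)=q'(\beta,\alpha)$. □

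A *filling* of a polygonal hole is a quadrangulation with a general boundary of the same length, glued into the hole. A filling without faces is a noncrossing pairing of the sides.

LEMMA 2.2. *Two fillings of a $2p$-gon with $f\ge1$ faces are joined by transfers over fillings with $f-1$ faces. The number of transfers is bounded in terms of $p$ and $f$.*

PROOF. If $f\ge2$, collapse a face and reopen it as a leaf opening along a fixed side. The rest is a filling with $f-1$ faces, so induction reduces the claim to $f=1$. Every filling with one face is an opening of a pairing. Noncrossing pairings are connected by the moves that replace two pairs $\{a,b\},\{c,d\}$ by $\{b,c\},\{d,a\}$. The two pairings in such a move have a common opening, whose face has sides $a,b,c,d$. □

2.2. *Labeled trees and slices.* A labeled tree is a rooted plane tree with integer labels, defined up to an additive constant, that vary by $-1$, $0$ or $1$ along each edge. Schaeffer's construction [9] links each corner to the next corner whose label is one less, or to an extra vertex $x$ if there is none. It is a bijection from labeled trees $T$ with $n$ edges to quadrangulations $q(T)$ with $n$ faces, a marked vertex $x$ and a marked edge. Up to a constant, the labels are the distances to $x$. Each edge of $T$ corresponds to a face incident to both its ends.

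A leaf is *high* if its label exceeds that of its neighbor. Adding a high leaf at a corner amounts to a leaf opening of the link issued from this corner.

Cut $q(T)$ along the chain of links that goes from the root corner to $x$. The result is the *slice* of $T$. It is bounded by two paths, its *sides*, which go from the *base* to the *apex*. Their common length is the *depth*, and equals one plus the difference between the root label and the minimal label. The following facts are read off the construction (see [4, 18]).

(S1) Consider a quadrangulation bounded by two paths that meet only at their ends, the base and the apex. It is the slice of a tree if and only if both paths are geodesics and, at each vertex of the right one other than the base, no other edge leads closer to the apex. The tree is then unique.

(S2) Let $T$ be obtained by joining two trees at their root corners, and let $O$ and $P$ be their slices. Then $q(T)=O\oplus P$. This means that each side of $O$ is glued to a side of $P$, starting from the base, and that the excess of the deeper slice is zipped.

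(S3) Suppose that the root has a single child, and that the subtree of this child has a slice of depth $\Delta\geq2$. If the label of the child is one less (resp. one more) than that of the root, the slice of the tree is this slice with one face added at the base. Its depth is $\Delta+1$ (resp. $\Delta-1$).

2.3. *Shortcuts.* Let $P$ be a slice of depth $d$, with left side $l_0,\dots,l_d$ and right side $r_0,\dots,r_d$. A *shortcut at* $l_a$ is one of two operations, performed outside $P$:

- a *fold* glues the edge $l_al_{a+1}$ to the edge $l_{a+1}l_{a+2}$;
- a *bridge* adds an edge $l_al_{a+3}$, and hence a face.

Both shorten the side by two. Shortcuts on the right side are defined in the same way.

LEMMA 2.3. *Make a shortcut at $l_a$ and a shortcut at $r_b$, where $1\le a\le b\le a+1$. The result is a slice of depth $d-2$.*

PROOF. Let $H$ and $H'$ be the distances to the apex before and after the operation. Compared with $H$, a path to the apex gains $2$ when it takes a shortcut downward, and loses at least $2$ at each upward move. Each shortcut ends strictly lower than both shortcuts start, so a path must go up between two gains. Hence $H'\ge H-2$, and the new sides are geodesics. For the same reason, $H'=H$ at the vertices where $H<d-b$.

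We check the last condition of (S1). Consider an edge, not on the old right side, from a vertex $r_i$ of the new right side to a vertex $y$, with $i\geq1$. Then $H(y)=H(r_i)+1$.

- If $i\le b$, then $H'(y)\ge H(r_i)-1=H'(r_i)+1$.
- If $i\ge b+2$, then $H(y)<d-b$, so $H'(y)=H'(r_i)+1$.

The remaining edges to consider are those of the old side that the shortcut has covered. Their inner ends satisfy $H'=H$, so they also lead away from the apex. □

**3. The Brownian map, its conformal embedding and main results.**

3.1. *The Brownian map.* For $q\in\mathcal Q_n$, let $[q]$ be the set of its vertices, with the uniform probability and the graph distance multiplied by $(9/8n)^{1/4}$. We use the Gromov–Hausdorff–Prokhorov distance $d_{GHP}$.

Point a uniform element $Q_n$ of $\mathcal Q_n$ at a uniform vertex. Let $C_n$ and $Z_n$ be the normalized contour and label processes of its tree. Then [18, 19, 23]
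$$(C_n,Z_n,[Q_n])\longrightarrow(\mathbf e,Z,S)\quad\text{in law}.\tag{3.1}$$
Here $\mathbf e$ is the Brownian excursion. Given $\mathbf e$, the process $Z$ is centered Gaussian with covariance $\min_{[s,t]}\mathbf e$. The Brownian map $S$ is a function of $(\mathbf e,Z)$ and has Hausdorff dimension $4$ [17]. It has a point from which the distance to a uniform point has the law of $Z_U-\min Z$, where $U$ is uniform in $[0,1]$. In the language of [22], $\mathbf e$ encodes the gluer tree and $Z$ encodes the doddering tree.

3.2. *The conformal embedding.* Gluing unit squares according to $q$ gives a Riemann sphere $\Sigma(q)$. Color the vertices of $q$ alternately black and white. Set
$$\gamma=4/\sqrt6,\qquad Q=5/\sqrt6,\qquad \xi=1/\sqrt6 .$$
For a field $h$, let $\mu_h$ and $D_h$ be its $\gamma$-Liouville measure and metric.

THEOREM 3.1 ([25]). *One can couple the $Q_n$ with a unit-area quantum sphere $(\hat{\mathbb C},h)$, and choose conformal maps $\varphi_n:\Sigma(Q_n)\to\hat{\mathbb C}$, so that the following holds almost surely. The image of the normalized area converges to $\mu_h$. The images of the black vertices become dense. The distance of $[Q_n]$ between black vertices $u,v$ equals $D_h(\varphi_n(u),\varphi_n(v))+o(1)$, uniformly.*

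This is the case $q=1$ of the theorem of [25] on Fortuin–Kasteleyn maps. It is stated there for the uniform map formed by the black diagonals, with triangles glued along its flags. The four flags of an edge make up a face of $Q_n$. Flags are glued by reflections, so the conformal structure does not depend on their shape. The graph distances of the two maps differ by $o(n^{1/4})$ [21].

We check in Appendix A.1 that the largest spherical diameter of a face tends to $0$. Hence the statement on distances extends to all vertices. Schaeffer's construction matches the faces with incident vertices, leaving out only two vertices. So the uniform measure on the vertices also converges to $\mu_h$.

3.3. *Main results.* Fix $\varepsilon>0$.

THEOREM 3.2. *If $t_n\le n^{3/2-\varepsilon}$, then $d_{GHP}([X_n(0)],[X_n(t_n)])\to0$ in probability.*

COROLLARY 3.3. *For $n$ large, the relaxation time and the mixing time of $X_n$ are at least $n^{3/2-\varepsilon}$.*

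PROOF. Take $\Phi$ bounded and continuous with $\operatorname{Var}\Phi(S)>0$, and $t=\lfloor n^{3/2-\varepsilon/4}\rfloor$. By Theorem 3.2, the covariance of $\Phi([X_n(0)])$ and $\Phi([X_n(t)])$ stays bounded away from $0$. Hence the relaxation time is at least $ct$. Up to a constant, it is a lower bound for the mixing time. □

THEOREM 3.4. *Assume that $t_n\ge n^{7/4+\varepsilon}$. Let $(C_n,Z_n)$ encode $X_n(0)$, and let $(\mathbf e,Z,S')$ be a subsequential limit in law of $(C_n,Z_n,[X_n(t_n)])$. Then $Z$ and $S'$ are independent given $\mathbf e$, and $S'\ne S$ almost surely. In particular,*
$$\lim_{\eta\to0}\ \limsup_n\ \mathbb P\big(d_{GHP}([X_n(0)],[X_n(t_n)])\le\eta\big)=0 .$$

Thus, at time $n^{7/4+\varepsilon}$, the limit space remembers nothing of the initial doddering tree beyond what is contained in the gluer tree.

**4. Conformal moduli and proof of Theorem 3.2.**

4.1. *Effect of a flip.* Mark four distinct vertices of $q$, and let $\lambda\in\mathbb C\setminus\{0,1\}$ be their cross-ratio in $\Sigma(q)$. Up to a scalar, there is one quadratic differential $\omega$ on $\Sigma(q)$ with simple poles at these points and no other pole. Set
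$$a(A)=\int_A|\omega|\Big/\int_{\Sigma(q)}|\omega|.$$

LEMMA 4.1. *A flip moves $\lambda$ by at most $Ca(A)$ for the hyperbolic metric of $\mathbb C\setminus\{0,1\}$, where $A$ is the union of the faces incident to the flipped edge.*

PROOF. Before and after the flip, $A$ is two squares glued along a side, or one square with two adjacent sides glued. In each case a fixed bi-Lipschitz map sends the old piece to the new one. It can be chosen to respect the vertices and to be an isometry on each boundary edge. Extended by the identity, it is $\kappa$-quasiconformal for an absolute constant $\kappa$, and conformal outside $A$.

By the Reich–Strebel inequality [15, Chapter 4], the extremal dilatation in its class, relative to the marked points, is at most $1+(\kappa-1)a(A)$. Half the logarithm of this dilatation bounds the distance between the two cross-ratios, in curvature $-4$. □

The modulus of the annulus $\{r<|z|<1\}$ is $\frac1{2\pi}\log\frac1r$.

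LEMMA 4.2. *Let $U\subset\Sigma(q)$ be conformally a disk and let $I\subset U$ be compact and connected. Let $M$ be the supremum of the moduli of the annuli that separate $I$ from $\partial U$ in $U$. If $U$ contains no marked vertex, then $a(I)\le16e^{-4\pi M}a(U)$. If $U$ contains exactly one, and it lies in $I$, then $a(I)\le4e^{-2\pi M}a(U)$.*

PROOF. Map $U$ onto the unit disk, sending to $0$ a point of $I$ (the marked one in the second case). By Grötzsch's inequality, $I\subset\{|z|\le r\}$ with $r=4e^{-2\pi M}$. Write $\omega=g(z)dz^2$. The circular means of $|g|$ in the first case, and of $|zg|$ in the second, are nondecreasing. So $\{|z|\le r\}$ carries at most a fraction $r^2$, respectively $r$, of $a(U)$. □

The main estimate of this section is the following.

PROPOSITION 4.3. *Mark four distinct uniform vertices of $Q_n$, and let $f$ be the root face. Then $\mathbb E[a(f)^2]\le n^{-3/2+o(1)}$.*

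4.2. *The annulus between two hulls.* Let $Q_\infty$ be the uniform infinite quadrangulation. The ball $B_r$ is the union of the faces that have a vertex at distance less than $r$ from the root vertex. The hull $B_r^\bullet$ is obtained by adding all components of its complement but the largest. Let $m(r,R)$ be the supremum of the moduli of the annuli in $B^\bullet_R$ that surround $B^\bullet_r$.

LEMMA 4.4. *For $\eta>0$ small and $L$ large enough, in $Q_\infty$,*
$$\limsup_{r\to\infty}\mathbb E\big[e^{-8\pi m(r,Lr)}\big]\le L^{-6+25\eta}.$$

PROOF. We start in the continuum. Let $h$ be a whole-plane free field with zero mean on the unit circle, minus $\gamma\log|z|$. Let $Y_k$ be the mean of $h$ on $\{|z|=e^{-k}\}$, minus $Qk$. Since $Q-\gamma=\xi$, we have $Y_k=W_k-\xi k$ for a standard Brownian motion $W$. Consequently
$$\mathbb E\,e^{\sqrt6(Y_k-Y_{k'})}=e^{4(k'-k)}\qquad\text{for }k<k'.\tag{4.1}$$

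Set $A_k=\{e^{-k-1}<|z|<e^{-k}\}$. Write $\alpha_ke^{\xi Y_k}$ for the $D_h$-distance across $A_k$. Write $\beta_ke^{\xi Y_k}$ for the sum of the distance around $A_k$ and the distance across $A_k\cup A_{k+1}$. The laws of $\alpha_k$ and $\beta_k$ do not depend on $k$, and $\alpha_k^{-1}$ and $\beta_k$ have moments of all orders [12, Proposition 3.1]. Take $N=\lceil C\log L\rceil$ with $C$ large. Outside an event of probability $O(L^{-7})$,
$$\alpha_k\ge L^{-\eta}\text{ and }\beta_k\le L^\eta\text{ for }k\le N,\qquad\sum_{k>N}\beta_ke^{\xi Y_k}\le1,\qquad e^{\xi Y_N}\le L^{-1}.$$

On this good event, let $k_2$ be the last $k\le N$ with $Y_k\ge0$. Let $k_1$ be the first $k>k_2$ with $e^{\xi Y_k}\le L^{4\eta-1}$, and put $\rho=L^{2\eta-1}$. We have two inclusions.

- The distance across $A_{k_1-1}$ exceeds $2\rho$. So the $D_h$-ball of radius $2\rho$ around $0$ lies in $\{|z|<e^{-k_1+1}\}$.
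- Chaining loops and crossings of the $A_k$ for $k>k_2$ gives a loop around $A_{k_2+1}$ that lies within distance $2(NL^\eta+1)\le L\rho/2$ of $0$.

The round annulus between these two sets has modulus at least $(k_1-k_2-3)/2\pi$. Moreover $Y_{k_2}-Y_{k_1}\ge\sqrt6(1-4\eta)\log L$. By (4.1),
$$\mathbb E\big[e^{-4(k_1-k_2)};\text{ good}\big]\le L^{-6+24\eta}\sum_{k<k'\le N}\mathbb E\,e^{\sqrt6(Y_k-Y_{k'})-4(k'-k)}\le N^2L^{-6+24\eta}.$$

We now transfer this bound to $Q_\infty$. Fix a small $\delta$, and choose $n=n(r)$ so that $(9/8n)^{1/4}r\to\delta$. We make two couplings, each of which fails with a probability that tends to $0$ with $\delta$.

First, the hulls of radius $Lr$ of $Q_\infty$ and $Q_n$ can be made to coincide [11, Proposition 9]. Second, under Theorem 3.1 the root of $Q_n$ converges to a $\mu_h$-typical point of the quantum sphere. Multiply the distances by $\rho/\delta$ and zoom in at this point, using the circle-average embedding. The field on the unit disk can then be made to coincide with the field above [13, Proposition 4.13].

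Since distances converge uniformly and the faces are small, the two inclusions pass to $Q_n$. The hull $B_r^\bullet$ lies inside the inner circle, and $B^\bullet_{Lr}$ contains the loop and the small disk that it bounds. So $2\pi m(r,Lr)\ge k_1-k_2-3$ for large $r$. Let $r\to\infty$ and then $\delta\to0$. □

4.3. *Exploration in independent stages.* We use Budd's peeling process [5, 10]. The explored part is a map with one hole, bounded by a simple cycle of length $2p$. When a side of the hole is peeled, either a new face is found and $p$ increases by one, or the side is glued to another side. In the second case the hole splits in two, and we fill in the part with fewer faces.

Fix a large integer $K$. Let $E_0$ be the root face, and let $E_j$ be the explored part when $p$ first equals $K^j$. *Stage* $j$ goes from $E_j$ to $E_{j+1}$. During this stage, we label the vertices by their distance to $E_j$ in the explored part. We always peel the side that follows a vertex of the hole with minimal label, breaking ties by a rule that ignores the earlier stages. In $Q_\infty$ the stages are independent, by the spatial Markov property.

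We attach three quantities to stage $j$:

- $V_j$ is the number of faces that it reveals, the root face being counted in stage $0$;
- $R_j$ is the minimal label on the hole at its end;
- $M_j$ is the supremum of the moduli of the annuli in $E_{j+1}$ that separate $E_j$ from the hole.

The next lemma is proved in Appendix A.2.

LEMMA 4.5. *In $Q_\infty$, with $P=K^{j+1}$:*

(i) *$\mathbb E V_j^s\le C_sP^{2s}$ for $1\le s<3/2$, where $C_s$ does not depend on $K$ or $j$.*

(ii) *For $\eta>0$ and $K$ large, $\limsup_j\mathbb P(R_j\le K^{-\eta}\sqrt P)\le K^{-10}$.*

LEMMA 4.6. *For each $\eta>0$, one can choose $K$ so that $256\,\mathbb E e^{-8\pi M_j}\le K^{-3+\eta}$ in $Q_\infty$ for all large $j$.*

PROOF. Set $p=K^j$ and $\sigma=\sum_{i<j}R_i$. A path from the root to the hole of $E_j$ has length at least $\sigma$, so $E_j$ contains $B_{\sigma-3}$. By Lemma 4.5(i), $E_j$ has at most $Cp^2$ faces on average. The volume of $B_r$, divided by $r^4$, converges in law to a positive variable [20]. Hence the event $\{\sigma\le C_0\sqrt p\}$ has probability at least $1/2$ for large $j$, with an absolute constant $C_0$. This event is independent of stage $j$.

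The labels on the hole never exceed the minimal one by more than $2$. So on this event $E_j\subset B_r^\bullet$, with $r=2C_0\sqrt p$. On the other hand, $E_{j+1}\supset B^\bullet_{R_j-3}$. Take $\eta'$ small and $L=K^{1/2-2\eta'}$. By Lemma 4.5(ii), for $K$ and then $j$ large,
$$\mathbb E e^{-8\pi M_j}\le2\,\mathbb E e^{-8\pi m(r,Lr)}+4K^{-10}.$$
Lemma 4.4 concludes the proof. □

4.4. *Proof of Proposition 4.3.* Fix $\eta$, and take $K$ from Lemma 4.6. Put $u_j=K^{2j}$, and let $J$ be the largest integer with $u_J\le n$. In $Q_n$, run the stages $0,\dots,J-1$, but halt as soon as the current stage has revealed more than $n/4J$ faces. Since we fill in the smaller part, the hole always keeps at least $n/4$ faces.

The number of fillings of a $2p$-gon with $N$ faces is [10]
$$w(N,p)=3^N\frac{(2p)!}{p!(p-1)!}\,\frac{(2N+p-1)!}{N!(N+p+1)!}.$$
With $c_p=2^p(2p)!/(p!(p-1)!)$, the bound on the central binomial coefficient gives
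$$w(N,p)\le Cc_p12^NN^{-5/2}\quad\text{for all }N,p\geq1.\tag{4.2}$$
For fixed $p$, the two sides are equivalent as $N\to\infty$, up to a factor that does not depend on $p$. An explored map $E$ with $|E|$ faces occurs in $Q_n$ with probability at most $w(n-|E|,p)/w(n,1)$, and its probability in $Q_\infty$ is the limit of this ratio. So the law of the halted exploration of $Q_n$ is at most $C$ times its law in $Q_\infty$.

Let $i$ be the first stage during which a marked vertex is revealed or the exploration halts. Let $l\ge i$ be the first stage during which a second marked vertex is revealed or the exploration halts. They are set to $J$ if there is no such stage. Applying Lemma 4.2 to the successive pairs $E_j\subset E_{j+1}$ gives
$$a(f)^2\le\prod_{j<i}256e^{-8\pi M_j}\prod_{i<j<l}16e^{-4\pi M_j}.$$

Put $x_j=\min(1,V_j/n)$ for $j<J$, and $x_J=1$. Stage $j$ reveals at most $4V_j$ vertices. So, given $Q_n$, each value of $(i,l)$ has probability at most $CJ^2x_ix_l$. We sum over these values, pass to $Q_\infty$ and use the independence of the stages.

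By Lemma 4.6 and the Cauchy–Schwarz inequality, the two products have expectations at most $Cn^\eta u_i^{-3/2}$ and $Cn^\eta(u_l/u_i)^{-3/4}$. By Lemma 4.5(i),
$$\mathbb Ex_j\le Cu_j/n,\qquad \mathbb Ex_j^2\le C(u_j/n)^{3/2-\eta}.$$
Up to a factor $CJ^2n^{2\eta}$, a term with $i<l$ is therefore at most
$$u_i^{-3/2}\Big(\frac{u_l}{u_i}\Big)^{-3/4}\frac{u_iu_l}{n^2}=\frac{(u_iu_l)^{1/4}}{n^2}\le n^{-3/2}.$$
A term with $i=l$ is at most $u_i^{-3/2}(u_i/n)^{3/2-\eta}\le n^{-3/2+\eta}$, up to the same factor. There are $O(\log^2n)$ terms, and $\eta$ is arbitrary. □

4.5. *Proof of Theorem 3.2.* Mark distinct uniform vertices $v_1,\dots,v_k$ and keep them along the flips. The marked chain is again stationary and reversible. For $i\ge4$, let $\lambda_i(t)$ be the position of $v_i$ when $\Sigma(X_n(t))$ is uniformized with $v_1,v_2,v_3$ at $0,1,\infty$.

Let $F$ be bounded and Lipschitz for the hyperbolic metric. The spectral theorem and the inequality $1-\theta^t\le t(1-\theta)$, valid on $[-1,1]$, give
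$$\mathbb E\big[(F(\lambda_i(t))-F(\lambda_i(0)))^2\big]\le t\,\mathbb E\big[(F(\lambda_i(1))-F(\lambda_i(0)))^2\big].$$
The flipped edge is uniform, so each of its faces has the law of the root face. By Lemma 4.1 and Proposition 4.3, the right-hand side is at most $t\,n^{-3/2+o(1)}$. It tends to $0$ for $t=t_n$.

Apply Theorem 3.1 at the times $0$ and $t_n$, and take a joint subsequential limit, for all $k$ at once. We obtain two quantum spheres $h$ and $h'$, each embedded by three typical points, and a single sequence $(\lambda_i)_{i\ge4}$. This sequence is i.i.d. with law $\mu_h$ given $h$, and i.i.d. with law $\mu_{h'}$ given $h'$. The law of large numbers gives $\mu_h=\mu_{h'}$. The field is a measurable function of its measure [1], so $h=h'$ and $D_h=D_{h'}$. Hence $[X_n(0)]$ and $[X_n(t_n)]$ have the same limit. □

**5. Shears and proof of Theorem 3.4.** Let $T$ be a uniform labeled tree with $n$ edges, and fix $\delta>0$. An edge $e$ is *central* if both components of $T\setminus e$ have at least $\delta n$ edges. Let $T^e$ be obtained by changing the sign of the label increment along $e$. In the quadrangulation, this slides a slice by two units along a geodesic.

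For a function $G$ on $\mathcal Q_n$ that does not depend on the root, write $G(T)=G(q(T))$ and
$$\mathcal D(G)=\mathbb E\big[(G(X_n(1))-G(X_n(0)))^2\big].$$

PROPOSITION 5.1. *Uniformly over such functions with $|G|\le1$,*
$$\mathbb E\sum_{e\text{ central}}(G(T)-G(T^e))^2\le n^{7/4+o(1)}\mathcal D(G)+o(1).$$

5.1. *A route from $q(T)$ to $q(T^e)$.* Fix a small $\eta$. Outside an event of probability $O(n^{-2})$, the following holds (see [8, 9]). The tree $T$ has diameter at most $n^{1/2+\eta}$, label range at most $n^{1/4+\eta}$ and at least $n/10$ high leaves, and the degrees of $q(T)$ are at most $n^\eta$. We discard the pairs $(T,e)$ for which $T$ or $T^e$ fails one of these conditions.

We also discard the pairs for which a component of $T\setminus e$, rooted at the end of $e$, has a slice of depth less than $10$. The depth is, up to one unit, the distance from the root to a uniform vertex. So this happens with probability at most $n^{-1+C\eta}$ for each of the $O(\sqrt n)$ central edges expected. The discarded pairs contribute $o(1)$ to the sum.

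Take a remaining pair with a nonzero increment along $e$, and choose two high leaves of $T$. Remove them, and call $T^-$ the resulting tree. Among the two components of $T^-\setminus e$, let $O$ be the slice of the deeper one. The other one, together with $e$, is a tree whose root has a single child.

By (S3), this last tree has a slice $P$ of some depth $d$ for one sign of the increment, and a slice $P^\uparrow$ of depth $d-2$ for the other sign. The depth of $O$ exceeds $d-2$. By (S2), the maps $q(T)$ and $q(T^e)$ are, in some order, $O\oplus P$ and $O\oplus P^\uparrow$, each with two leaf openings.

Let $P_{a,b}$ be $P$ with bridges at $l_a$ and $r_b$. We go from the first map to the second in five steps.

1. Transfer the two high leaves, one after the other, to the last edge of the left side of $P$. Each one follows a shortest path.
2. The map obtained and $O\oplus P_{d-3,d-3}$ differ only in the filling of a hole of bounded perimeter, around the apex of $P$, with two faces. Join them by Lemma 2.2.
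3. For $a=d-3,\dots,3$, go from $O\oplus P_{a,a}$ to $O\oplus P_{a-1,a}$, and then to $O\oplus P_{a-1,a-1}$.
4. By (S3), the map $O\oplus P_{2,2}$ and the map $O\oplus P^\uparrow$ with two high leaves at the base differ only in the filling of a hole of bounded perimeter, around the base, with three faces. Join them by Lemma 2.2.
5. Transfer the two high leaves back to their original corners.

Each move of step 3 is a single transfer at a single vertex. Indeed, collapsing a bridge at $l_a$ or at $l_{a-1}$, by identifying $l_a$ with $l_{a+2}$, gives the same fold at $l_a$. The same holds on the right side. So the transfer is made over a map $O\oplus P'$, where $P'$ has either a fold at $l_a$ and a bridge at $r_a$, or a bridge at $l_{a-1}$ and a fold at $r_a$. In both cases $P'$ is a slice, by Lemma 2.3.

All the maps involved have degrees $O(n^\eta)$. By Lemma 2.1, the route is realized by at most $n^{1/4+C\eta}$ flips. Each of them is a flip of Lemma 2.1(i), and so is attached to a pair $(q',\alpha)$. We view this pair as an element of $\mathcal Q_{n-1}$.

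5.2. *Congestion.* From now on we root $T$ at $e$. A route is then indexed by a rooted labeled tree and two high leaves.

LEMMA 5.2. *Each $(q',\alpha)\in\mathcal Q_{n-1}$ is used by at most $n^{7/2+C\eta}$ routes.*

PROOF. We use the following remark. In a rooted tree with at most $n$ edges, each generation has at most $2/\delta$ vertices with $\delta n/2$ descendants or more. So
$$\text{at most }Cn^{1/2+\eta}\text{ such vertices have height at most }n^{1/2+\eta}+2.\tag{5.1}$$

We allow $O(n)$ choices for the pointed vertex and $O(n^2)$ choices for the original positions of the two leaves. It remains to show that the rest of the data can be chosen in $n^{1/2+C\eta}$ ways.

In steps 1 and 5, the pointed map $q'$ is encoded by $T^-$, for one sign of the increment, with one more high leaf. This tree is known, and (5.1) bounds the number of choices for $e$. The extra leaf is at one of the two original positions, or next to the apex or the base that $e$ determines. This leaves $n^{C\eta}$ choices.

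In steps 2 and 4, the hole is bounded by a closed walk of bounded length near $\alpha$. There are $n^{C\eta}$ choices for this walk. Changing the filling, in one of boundedly many ways, gives $O\oplus P$ or $O\oplus P^\uparrow$. We then choose the pointed vertex, and $e$ by (5.1).

In step 3 we have $q'=O\oplus P'$, and we point it at the apex of $O$. By (S1) and (S2), it is encoded by the tree of $O$ joined to the tree of $P'$. Root this tree at a vertex of minimal label, which belongs to the tree of $O$. It is a neighbor of the pointed vertex, so there are $O(n^\eta)$ choices.

The junction vertex has at least $\delta n/2$ descendants. Its height is at most $n^{1/2+\eta}$, because the tree of $O$ is a part of $T$. So (5.1) applies. Choosing two corners at the junction determines $O$ and $P'$. The vertex of $\alpha$ locates the fold, and therefore the bridge. After choosing the folded edge at this vertex, we undo both shortcuts and recover $P$. □

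PROOF OF PROPOSITION 5.1. Let $\mathcal W(q',\alpha)$ be the sum of the squared increments of $G$ along the flips attached to $(q',\alpha)$. Given a quadrangulation rooted at the flipped edge, there are boundedly many choices for the face that was opened and for the way of collapsing it. Hence
$$\sum_{(q',\alpha)\in\mathcal Q_{n-1}}\mathcal W(q',\alpha)\le C\,\#\mathcal Q_n\,\mathcal D(G).$$

Erase the loops of each route. By the Cauchy–Schwarz inequality, $(G(T)-G(T^e))^2$ is at most $n^{1/4+C\eta}$ times the sum of $\mathcal W$ over the pairs used. We average this bound over the choices of the two leaves, of which there are at least $cn^2$.

There are $(n+2)\#\mathcal Q_n/2$ labeled trees. So the expectation of the sum over $e$ is at most $C/\#\mathcal Q_n$ times the corresponding sum over trees rooted at $e$. By Lemma 5.2, the pairs that were not discarded contribute at most
$$\frac C{\#\mathcal Q_n}\cdot\frac{n^{1/4+C\eta}}{n^2}\cdot n^{7/2+C\eta}\cdot\#\mathcal Q_n\,\mathcal D(G)\le n^{7/4+C\eta}\mathcal D(G).\qquad\square$$

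5.3. *Proof of Theorem 3.4.* Let $\Phi$ be continuous with $|\Phi|\le1$, and set
$$G(q)=\mathbb E\big[\Phi([X_n(t_n)])\mid X_n(0)=q\big].$$
This function does not depend on the root, and the spectral theorem gives $\mathcal D(G)\le C/t_n$.

Let $\mathcal H$ be the $\sigma$-field generated by the shape of $T$, the absolute values of all increments, and the increments of the noncentral edges. Given $\mathcal H$, the remaining signs are independent and uniform. By the Efron–Stein inequality and Proposition 5.1,
$$\mathbb E\big[(G-\mathbb E[G\mid\mathcal H])^2\big]\longrightarrow0.\tag{5.2}$$

Fix times $s_j$ and reals $\theta_j$, and write $\Lambda_n=\sum_j\theta_jZ_n(s_j)=\sum_ec_e\iota_e$. Here the $\iota_e$ are the label increments, $c_e=O(n^{-1/4})$, and $c_e$ vanishes outside finitely many ancestral lines. Put
$$\sigma^2(g)=\sum_{j,k}\theta_j\theta_k\min_{[s_j,s_k]}g,$$
so that $\frac23\sum_ec_e^2=\sigma^2(C_n)+o(1)$.

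The number of noncentral edges on these lines, divided by $\sqrt n$, is bounded by a constant times the modulus of continuity of $C_n$ at scale $2\delta$. Their contribution to $\Lambda_n$ is thus negligible when $n\to\infty$ and then $\delta\to0$. The central edges contribute the factor $\prod_e\cos(c_e|\iota_e|)$ to $\mathbb E[e^{i\Lambda_n}\mid\mathcal H]$. By the law of large numbers, in the same double limit,
$$\mathbb E[e^{i\Lambda_n}\mid\mathcal H]-e^{-\sigma^2(C_n)/2}\longrightarrow0\quad\text{in probability}.$$
Together with (5.2), this gives, for $F$ bounded and continuous,
$$\mathbb E\Big[F(\mathbf e)\,e^{i\sum_j\theta_jZ_{s_j}}\,\Phi(S')\Big]=\mathbb E\Big[F(\mathbf e)\,e^{-\sigma^2(\mathbf e)/2}\,\Phi(S')\Big].$$
So $Z$ has the same law given $(\mathbf e,S')$ as given $\mathbf e$.

It remains to show that $S\ne S'$. Let $\bar Z=\int_0^1Z_s\,ds$, and let $\mathbf m\in\mathbb R^5$ have coordinates $\int_0^1(Z_s-\bar Z)^kds$, for $2\le k\le6$. Work conditionally on $\mathbf e$.

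A nontrivial linear combination of the Malliavin derivatives of these coordinates is represented by a measure $\Pi(Z_s-\bar Z)\,ds$ on the tree. This measure has total mass zero, and $\Pi$ is a nonconstant polynomial. The measure is not zero, because $Z$ is continuous and nonconstant. So it gives a nonzero mass to some subtree, and the combination does not vanish. By the Bouleau–Hirsch criterion [3], $\mathbf m$ has a density given $\mathbf e$, and hence given $(\mathbf e,S')$.

If $S=S'$, then $\mathbf m$ lies in the image of $S'$ by the map that sends a point to the central moments of its distance to a uniform point. This map is Lipschitz and $S'$ has dimension $4$, so the image is Lebesgue-null in $\mathbb R^5$. Hence $S\neq S'$ almost surely. The last assertion of the theorem follows from (3.1) and tightness. □

**6. Conclusion.** The time at which flips start to move the Brownian map lies between $n^{3/2-o(1)}$ and $n^{7/4+o(1)}$. The exponent $3/2$ is the solution $\Delta$ of the KPZ equation $\frac23\Delta^2+\frac13\Delta=2$. The exponent $7/4$ comes from $n^{1/2}$ shears, each of which costs $n^{1/4}$ sweeps in the comparison of Section 5. We do not know whether either is sharp.

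*Open questions.* Is there a time scale on which $[X_n(t)]$ converges to a nontrivial Markov process? Suppose that a function of the Brownian map depends, for almost every base point, only on the gluer tree. Must it be constant? A positive answer would strengthen Theorem 3.4 to the independence of $S$ and $S'$.

## APPENDIX

**A.1. The embedded faces are small.** We work in the coupling of Theorem 3.1, on the event that all degrees are at most $m=n^{1/10}$. The *cell* of a vertex is the union of the quarter-squares that contain it. Its boundary consists of at most $2m$ segments, which stay at flat distance at least $1/2$ from the vertices.

By Koebe's distortion theorem, the squared spherical diameter of such a segment is at most $C$ times the spherical area of a flat neighborhood of fixed size. These neighborhoods have bounded overlap. So the squared diameters of the cell boundaries sum to at most $Cm$.

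A cell contains only one vertex, and the vertices become dense. Hence a cell with a small boundary is itself small. For fixed $\eta>0$ and large $n$, at most $Cm/\eta^2$ cells therefore have diameter greater than $\eta$.

Given a vertex $v$, choose $j$ with $2\le j\le Cm/\eta^2$ such that none of these cells belongs to a vertex at distance between $j-1$ and $j+2$ from $v$. The cells at distances $j$ and $j+1$ separate the cell of $v$ from the distant vertices. Each of them is, or touches, the small cell of a black vertex at distance $o(n^{1/4})$ from $v$.

By Theorem 3.1, all these separating cells lie in one spherical disk of radius $3\eta$. The complement of this disk is connected and contains distant vertices, so it misses the cell of $v$. Hence every cell has diameter at most $6\eta$. □

**A.2. Proof of Lemma 4.5.** We recall some facts from [5, 10]. In $Q_\infty$, the half-perimeter is the Doob transform of a centered random walk by an increasing function of order $\sqrt p$. The steps of this walk are at most $1$, and a step $-k$ has probability of order $k^{-5/2}$. A hole of half-perimeter $k$ that is filled in receives a Boltzmann quadrangulation. By (4.2), its number of faces has $s$th moment $O(k^{2s})$ for $s<3/2$.

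Let $\tau$ be the duration of stage $j$. By the invariance principle for the transformed walk, the level $P$ is reached from any lower level within $CP^{3/2}$ steps with probability at least $1/2$. So $\tau/P^{3/2}$ has uniformly bounded moments.

(i) Given the past, the number of faces revealed in one step has $s$th moment at most
$$C\sum_{k\le P}k^{2s-5/2}\le CP^{2s-3/2}.$$
Burkholder's inequality for sums of nonnegative adapted variables gives
$$\mathbb EV_j^s\le C\,\mathbb E[\tau^s]\,P^{s/2}+C\,\mathbb E[\tau]\,P^{2s-3/2}\le CP^{2s}.$$

(ii) The log-Laplace transform of a step of the centered walk is at most $C\theta^{3/2}$ for $0\le\theta\le1$. Set $N=K^{-\eta/2}P^{3/2}$. By the exponential maximal inequality, the walk rises by $P/2$ within $N$ steps with probability at most $e^{-cK^\eta}$. The Doob transform multiplies this by at most $C\sqrt K$. So $\mathbb P(\tau\le N)\le K^{-11}$ for large $K$.

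As long as the minimal label on the hole stays the same, the number of vertices of the hole that carry it does not increase. This number is at most $2P$. When the half-perimeter is at least $2$, the peeled side is glued to its neighbor around the chosen vertex with probability at least $c$, and this removes the vertex from the hole. When the half-perimeter is $1$, the next step brings it to $2$.

Hence, on $\{\tau>N\}$ and outside an event whose probability tends to $0$ as $j\to\infty$, at least $cN$ vertices of minimal label are removed. Then $R_j\ge cN/2P-1$, which exceeds $K^{-\eta}\sqrt P$ for $K$ large. □
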